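\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\sdp}{\mathrm{SDP}}

\title{The Integrality Gap of Steiner Multicut and Requirement Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the requirement cut problem, we delete a cheapest set of edges from an
  $n$-vertex graph so that each of $g$ given groups of vertices falls into at
  least a prescribed number of components. Steiner multicut is the case of two
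  components per group. Nagarajan and Ravi (APPROX 2005) rounded the natural
  linear program with a loss of $O(\log^2 n)$ for polynomially many groups,
  while the classical examples force only a loss of $\Omega(\log n)$.

  We show that the integrality gap is $\Theta(\log^2 n)$. More precisely, for
  Steiner multicut with polynomially many groups of size at most $t$, it is
  $\Theta(\min\{t,\log n\}\cdot\log n)$. We then get past this barrier using
  semidefinite programming, and obtain an
  $O(\log^{3/2} n\cdot\log t)$-approximation for requirement cut. This is
  $o(\log^2 n)$ whenever $t=2^{o(\sqrt{\log n})}$.

  Finally, we prove that this range of group sizes is best possible for the
  semidefinite program: its integrality gap is $\Omega(\log^2 n)$ on instances
  with $t=2^{O(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many graph partitioning problems ask for the cheapest way to pull apart certain
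sets of vertices. In multicut these sets are pairs. In multiway cut there is a
single set, all of whose vertices must be separated. In the $k$-cut problem the
entire vertex set must be broken into a given number of pieces.

The \emph{requirement cut} problem of Nagarajan and Ravi~\cite{NR10} contains
all of these. The input is an undirected graph $G=(V,E)$ on $n$ vertices with
edge costs $c_e\ge 0$, together with \emph{groups} $X_1,\dots,X_g\subseteq V$
and integer \emph{requirements} $2\le r_i\le |X_i|$. We must delete edges of
least total cost so that each $X_i$ meets at least $r_i$ components. When all
requirements equal $2$, this is the \emph{Steiner multicut} problem of Klein,
Plotkin, Rao, and Tardos~\cite{KPRT97}. We write $t=\max_i|X_i|$ for the
largest group size, and $k=|\bigcup_i X_i|$ for the number of \emph{terminals}.

The standard approach relaxes a partition of $V$ to a metric. Let $\mst_d(X)$
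be the length of a minimum spanning tree on $X$ under the metric $d$. The
linear program is
\begin{equation}
  \label{eq:lp}
  \min\Big\{\sum_{uv\in E}c_{uv}\,d(u,v)\;:\;
  d \text{ is a metric on } V,\ \ d\le 1,\ \
  \mst_d(X_i)\ge r_i-1 \text{ for all } i\Big\}.
\end{equation}
For Steiner multicut, its value is within a factor of two of the largest
fractional packing of trees that each connect some group. Its integrality gap
is thus the flow-cut gap for Steiner trees. Klein et al.~\cite{KPRT97} bounded
this gap by $O(\log^3(gt))$. Nagarajan and Ravi~\cite{NR10} improved the bound
to $O(\log n\cdot\log(g\max_i r_i))$, for arbitrary requirements. Gupta,
Nagarajan, and Ravi~\cite{GNR10} then gave an
$O(\log k\cdot\log g)$-approximation.

Each of the two logarithms has an explanation. One comes from embedding the
metric into trees, and a logarithmic loss occurs already for multicut on
expanders~\cite{LR99,GVY96}. The other comes from rounding on a tree, where the
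problem contains set cover~\cite{NR10}. These examples do not show that the
losses multiply, and we know of no published superlogarithmic lower bound on
the gap. Our first result is that they do multiply, even for very small groups.

\begin{theorem}[Gap of the linear program]
  \label{thm:lp}
  For all large even $n$ and all integers $2\le t\le n^{1/4}$, there is a
  Steiner multicut instance on a $3$-regular $n$-vertex graph with unit costs,
  having at most $\lceil ne^{3t/2}\rceil$ groups of size $t$, on which the
  integrality gap of~\eqref{eq:lp} is $\Omega(t\log n)$. In particular, the gap
  is $\Omega(\log^2 n)$ with at most $n^3$ groups of size
  $\lfloor\ln n\rfloor$.
\end{theorem}

For $t\ge\log n$ this matches the upper bound of~\cite{NR10}. For
$t\le\log n$ it matches the bound $O(t\log g)$ that follows from multicut (see
\S\ref{sec:lp}). So for Steiner multicut with polynomially many groups, the gap
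is $\Theta(\min\{t,\log n\}\cdot\log n)$.

A better algorithm therefore needs a stronger relaxation. We consider the
semidefinite program obtained from~\eqref{eq:lp} by requiring $d$ to be of
\emph{negative type}, meaning that $\sqrt d$ is a Euclidean metric. This
constraint gives no asymptotic improvement for multicut~\cite{ACMM05}. In our
setting it reduces the dependence on the group size from linear to logarithmic,
at the price of a factor $\sqrt{\log k}$.

\begin{theorem}[Approximation algorithm]
  \label{thm:alg}
  Requirement cut has a randomized polynomial-time approximation algorithm with
  ratio
  \[ O\big(\sqrt{\log k}\cdot\log t\cdot\log(gt)\big). \]
  The guarantee holds relative to the value of the semidefinite program.
\end{theorem}

For polynomially many groups of polylogarithmic size, which includes the
instances with gap $\Omega(\log^2 n)$ in Theorem~\ref{thm:lp}, the ratio is
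$O(\log^{3/2}n\cdot\log\log n)$. It remains $o(\log^2 n)$ as long as
$t=2^{o(\sqrt{\log n})}$. Our last result shows that no rounding of this
semidefinite program can extend that range.

\begin{theorem}[Gap of the semidefinite program]
  \label{thm:sdp}
  For infinitely many $n$, there is a Steiner multicut instance with $n$
  vertices and at most $n^2$ groups of size $2^{O(\sqrt{\log n})}$ on which the
  semidefinite program has integrality gap $\Omega(\log^2 n)$. Moreover, the
  fractional solution is a convex combination of cut metrics.
\end{theorem}

Theorems~\ref{thm:lp} and~\ref{thm:sdp} concern these two relaxations, and they
are not hardness results. We do not settle whether some other method gives an
$o(\log^2 n)$-approximation for groups of arbitrary size.

\subsection{Outline and Technical Overview}

\paragraph{Why the two losses multiply.}
Take an expander, and let each group consist of $t$ random vertices that are
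far apart. A tree connecting such a group has $\Omega(t\log n)$ edges, so the
linear program may give every edge length $O(1/(t\log n))$. On the other hand,
if we draw $n\,2^{O(t)}$ groups, then every set containing half of the vertices
contains a whole group. An integral solution must then leave no large
component, and so it deletes a constant fraction of the edges.

\paragraph{Rounding with exponential clocks.}
A group may have a long spanning tree and yet a tiny diameter: think of
$1/\Delta$ points at mutual distance $\Delta$. To split it, we cut out random
sets that contain each point at rate about $\Delta$, and that rarely contain two
points at distance $\Delta$. We run one exponential clock for each of the
$O(\log t)$ relevant scales $\Delta$, and cut out such a set whenever the clock
rings. The key observation is that a group which still needs $y$ more pieces
gains a piece at rate $\Omega(y)$. Hence all groups are satisfied by time
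$O(\log(gt))$.

To bound the cost we use a theorem of Chang, Naor, and Ren~\cite{CNR25}. It
lets us pay $O(\sqrt{H\log t})$ at a scale where the number of terminals near
an edge grows by a factor $e^{H}$. The exponents $H$ add up to $O(\log k)$ over
all scales, so the total is $O(\log t\sqrt{\log k})$ by Cauchy--Schwarz.

\paragraph{Forcing a loss at every scale.}
This calculation suggests that a hard instance should have $\sqrt{\log n}$
scales, each with $H\approx\log t\approx\sqrt{\log n}$. We use a grid of
dimension $\Theta(\sqrt{\log n})$, and place random groups in boxes of every
size. A single multiple of the $\ell_1$ metric satisfies all of them at once.
The work is in showing that an integral solution cannot share its edges between
scales: the edges that pay for one scale lie in a small fraction of the boxes
of the next finer scale.

\paragraph{Outline.}
The algorithm is in \S\ref{sec:alg}. The lower bounds for the linear and
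semidefinite programs are in \S\ref{sec:lp} and \S\ref{sec:sdp}, respectively.

\subsection{Further Related Work}

Garg, Vazirani, and Yannakakis~\cite{GVY96} gave the $O(\log g)$-approximation
for multicut. For requirement cut, a ratio of $O(\log g)$ is known on
trees~\cite{GNR10}. Theorem~\ref{thm:lp} combines the expander example
of~\cite{LR99,GVY96} with the usual random construction for set cover.

The use of negative-type metrics for graph partitioning was developed by Arora,
Rao, and Vazirani~\cite{ARV09} and by Arora, Lee, and Naor~\cite{ALN08}. Summing
local growth rates over scales is an idea from~\cite{FRT04,KLMN05}. Our random
sets are a form of the \emph{orthogonal separators} of Chlamt\'a\v{c},
Makarychev, and Makarychev~\cite{CMM06}. Exponential clocks were used for
multiway cut by Buchbinder, Naor, and Schwartz~\cite{BNS18}, and Gupta, Pittu,
Svensson, and Yuan~\cite{GPSY23} attach them to cuts in order to analyze a
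sequence of random cuts in continuous time. The scale-by-scale accounting in
\S\ref{sec:sdp} is in the spirit of the lower bound for embedding grids into
trees~\cite{AKPW95}.

\subsection{Preliminaries and Notation}

Our metrics may assign distance zero to distinct points. We write $\opt$, $\lp$
and $\sdp$ for the optimum and for the values of the two relaxations. Given a
feasible solution, let $d(u,v)=1$ if $u$ and $v$ lie in different components,
and $d(u,v)=0$ otherwise. This metric is of negative type and is feasible
for~\eqref{eq:lp}, so $\lp\le\sdp\le\opt$. A minimum spanning tree computation
separates the constraints, so both relaxations can be solved in polynomial
time. As is customary, we ignore numerical precision in semidefinite programs.
We write $x_+=\max\{x,0\}$, and $\|\cdot\|$ is the Euclidean norm.

\section{Requirement Cut via Exponential Clocks}
\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. Fix an optimal solution $d$ of
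the semidefinite program. The scales are $\Delta_j=2^{-j}$ for $j=1,\dots,m$,
where $m=\lceil\log_2(2t)\rceil$. Since $2\le t\le k$, we have
$m=O(\log t)=O(\log k)$.

\subsection{Embedding One Scale}

We use the main theorem of Chang, Naor, and Ren. They prove it for every finite
metric that embeds quasisymmetrically into Hilbert space; we state it for
metrics of negative type. Here $B(y,r)$ denotes the closed ball in $K$.

\begin{theorem}[Random zero sets~\cite{CNR25}]
  \label{thm:cnr}
  There are absolute constants $\beta,p>0$ and $\kappa>1$ with the following
  property. For every finite metric space $(K,d)$ of negative type with positive
  distances and every $\Delta>0$, there is a random subset $Z\subseteq K$ such
  that all $x,y\in K$ with $d(x,y)\ge\Delta$ satisfy
  \[
    \Pr\big[x\in Z \text{ and } d(y,Z)\ge\rho(y)\big]\ge p,
    \qquad\text{where}\quad
    \rho(y)=\frac{\beta\Delta}
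    {\sqrt{1+\ln\frac{|B(y,\kappa\beta\Delta)|}{|B(y,\beta\Delta)|}}}\,.
  \]
\end{theorem}

Let $K$ contain one terminal from each class of terminals at mutual distance
zero. For $u\in V$, let $N(u,r)=\max\{1,|\{y\in K: d(u,y)\le r\}|\}$, and define
\[
  H_j(u)=1+\ln\frac{N(u,2\kappa\beta\Delta_j)}{N(u,\beta\Delta_j/2)}\,.
\]
The two radii differ by the factor $4\kappa$, so the sum over $j$ telescopes:
\begin{equation}
  \label{eq:telescope}
  \sum_{j=1}^m H_j(u)\le m+\lceil\log_2(4\kappa)\rceil\ln k=O(\log k).
\end{equation}

\begin{lemma}[Embedding]
  \label{lem:embed}
  For each $j$, we can compute in polynomial time a map $\psi_j$ from $V$ to the
  unit ball of $\RR^n$ such that
  \begin{enumerate}[nosep,label=(\roman*)]
  \item $\|\psi_j(u)-\psi_j(v)\|\le
    \frac{2}{\beta\Delta_j}\sqrt{H_j(u)+H_j(v)}\cdot d(u,v)$ for all
    $u,v\in V$, and
  \item $\|\psi_j(x)-\psi_j(y)\|^2\ge p$ for all terminals $x,y$ with
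    $d(x,y)\ge\Delta_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Apply Theorem~\ref{thm:cnr} with $\Delta=\Delta_j$. Call $y\in K$
  \emph{eligible} if $d(y,Z)\ge\rho(y)$. Define a random function
  $f:V\to[0,1]$ by
  \[
    f(u)=\max_{y\text{ eligible}}\Big(1-\frac{2\,d(u,y)}{\rho(y)}\Big)_+,
  \]
  with $f=0$ if no point is eligible. Then $f$ is $0$ on $Z$ and $1$ on the
  eligible points. It also takes equal values at points at distance zero. Hence
  $\EE(f(x)-f(y))^2\ge p$ for terminals with $d(x,y)\ge\Delta_j$.

  Suppose $f(u)>f(v)$, and let $y$ attain the maximum for $u$. Then
  $f(u)-f(v)\le 2d(u,v)/\rho(y)$, and
  $d(u,y)<\rho(y)/2\le\beta\Delta_j/2$. The latter inequality gives
  $|B(y,\beta\Delta_j)|\ge N(u,\beta\Delta_j/2)$ and
  $|B(y,\kappa\beta\Delta_j)|\le N(u,2\kappa\beta\Delta_j)$. Therefore
  $1/\rho(y)\le\sqrt{H_j(u)}/(\beta\Delta_j)$.

  It follows that the $n$ random variables $f(u)$, viewed as vectors in $L_2$,
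  have norm at most $1$ and satisfy (i) and (ii). After squaring, all of these
  conditions are linear in the Gram matrix. So vectors satisfying them can be
  found by semidefinite programming.
\end{proof}

\subsection{The Clocks}

Set $\lambda^2=(8/p)\ln(4t)$ and $Q=e^{\lambda^2}$, so that $Q$ is polynomial
in $t$. To draw a \emph{random set of scale $j$}, choose a standard Gaussian
vector $\gamma\in\RR^n$ and an independent uniform $\xi\in[0,Q]$, and let
\[
  S=\{u\in V: w_u\ge\xi\},\qquad\text{where}\quad
  w_u=\exp\Big(\lambda\langle\gamma,\psi_j(u)\rangle
  -\tfrac12\lambda^2\|\psi_j(u)\|^2\Big).
\]
The algorithm is as follows.
\begin{quote}
  For each scale $j$, run an independent exponential clock of rate
  $Q\Delta_j$, restarting it every time it rings. When clock $j$ rings, draw a
  fresh random set $S$ of scale $j$, and delete all edges with exactly one
  endpoint in $S$. Stop at time $T=4\ln(8gt)$.
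\end{quote}
The expected number of rings is at most $QT$, which is polynomial. For a
property $\mathcal E$ of sets, let $\nu_j[\mathcal E]$ be $Q\Delta_j$ times the
probability that a random set of scale $j$ has this property. This is the rate
at which clock $j$ produces such sets.

\begin{lemma}[Rates]
  \label{lem:rates}
  For each scale $j$, the following hold.
  \begin{enumerate}[nosep,label=(\roman*)]
  \item For all $u,v\in V$, we have
    $\nu_j[S\text{ separates }u,v]\le
    \lambda\Delta_j\|\psi_j(u)-\psi_j(v)\|$.
  \item Let $R$ be a set of at most $t$ terminals with pairwise distances at
    least $\Delta_j$. Then $\nu_j[S\cap R=\{u\}]\ge\Delta_j/2$ for each
    $u\in R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $a=\lambda\|\psi_j(u)-\psi_j(v)\|$. The Gaussian moment generating
  function gives
  \[
    \EE\,w_u=1,\qquad \EE\,w_u^2\le Q,\qquad \EE\sqrt{w_uw_v}=e^{-a^2/8}.
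  \]
  Averaging over $\xi$, the rate in (i) is at most $\Delta_j\,\EE|w_u-w_v|$. By
  Cauchy--Schwarz,
  \[
    \EE|w_u-w_v|
    \le\sqrt{\EE(\sqrt{w_u}-\sqrt{w_v})^2\cdot\EE(\sqrt{w_u}+\sqrt{w_v})^2}
    =2\sqrt{1-e^{-a^2/4}}\le a.
  \]

  For (ii), the inequality $(w-Q)_+\le w^2/(4Q)$ gives
  $\nu_j[u\in S]=\Delta_j\,\EE\min\{w_u,Q\}\ge\frac34\Delta_j$. For any other
  $v\in R$, Lemma~\ref{lem:embed}(ii) gives
  \[
    \nu_j[u,v\in S]\le\Delta_j\,\EE\sqrt{w_uw_v}
    \le\Delta_j\,e^{-\lambda^2p/8}=\frac{\Delta_j}{4t}.
  \]
  Subtracting these fewer than $t$ terms leaves at least $\Delta_j/2$.
\end{proof}

\subsection{Bounding the Expected Cost}

By Lemmas~\ref{lem:rates}(i) and~\ref{lem:embed}(i), an edge $uv$ is deleted
with probability at most
\[
  T\cdot\frac{2\lambda}{\beta}\,d(u,v)\sum_{j=1}^m\sqrt{H_j(u)+H_j(v)}
  \;\le\; T\cdot\frac{2\lambda}{\beta}\,d(u,v)\cdot\sqrt{m\cdot O(\log k)},
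\]
where we used Cauchy--Schwarz and~\eqref{eq:telescope}. Since $\lambda^2$ and
$m$ are both $O(\log t)$, the expected cost of the deleted edges is
\begin{equation}
  \label{eq:cost}
  O\big(\sqrt{\log k}\cdot\log t\cdot\log(gt)\big)\cdot\sdp.
\end{equation}

\subsection{Meeting the Requirements}

Fix a group $X$ with requirement $r$. The sets drawn so far divide $X$ into
\emph{parts}, where two vertices are in the same part if no set has separated
them. Different parts lie in different components of the remaining graph.

\begin{lemma}[Progress]
  \label{lem:progress}
  If $X$ currently has $s<r$ parts, then sets that split at least one part
  arrive at rate at least $(r-s)/4$.
\end{lemma}

\begin{proof}
  For $\theta\in(0,1]$, join two points of $X$ if their distance is less than
  $\theta$, and let $q(\theta)$ be the number of components of this graph. The
  function $q$ is nonincreasing. A minimum spanning tree of $X$ has exactly
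  $q(\theta)-1$ edges of length at least $\theta$. As $d\le1$, we get
  \[
    \int_0^1(q(\theta)-s)\,d\theta=\mst_d(X)+1-s\ge r-s.
  \]
  The interval $(0,\Delta_m]$ contributes at most
  $t\Delta_m\le\frac12\le\frac{r-s}2$ to this integral. The intervals
  $[\Delta_j,2\Delta_j]$ cover the rest, and therefore
  \begin{equation}
    \label{eq:scales}
    \sum_{j=1}^m\Delta_j\,(q(\Delta_j)-s)_+\ge\frac{r-s}{2}.
  \end{equation}

  For each $j$, let $R_j$ contain one point from each of the $q(\Delta_j)$
  components. These points have pairwise distances at least $\Delta_j$. At most
  $s$ of them are the only member of $R_j$ in their part. If $u$ is any other
  member of $R_j$, then a set with $S\cap R_j=\{u\}$ splits the part of $u$.
  These events are disjoint for different $u$. By Lemma~\ref{lem:rates}(ii),
  clock $j$ thus splits some part at rate at least
  $\frac12\Delta_j(q(\Delta_j)-s)_+$. Summing over $j$ and
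  using~\eqref{eq:scales} proves the lemma.
\end{proof}

Let $Y(\tau)=(r-s)_+$, where $s$ is the number of parts of $X$ at time $\tau$.
This quantity never increases, and by Lemma~\ref{lem:progress} it drops by at
least one at rate at least $Y(\tau)/4$. Hence
$\frac{d}{d\tau}\EE\,Y(\tau)\le-\frac14\EE\,Y(\tau)$, and
\[
  \Pr[Y(T)\ge1]\le\EE\,Y(T)\le t\,e^{-T/4}=\frac1{8g}.
\]
So all requirements are met with probability at least $7/8$. By Markov's
inequality, with probability at least $5/8$ the output is feasible and costs at
most four times~\eqref{eq:cost}. Independent repetitions make the failure
probability exponentially small. This proves Theorem~\ref{thm:alg}.

\section{A Lower Bound for the Linear Program}
\label{sec:lp}

Both lower bounds use groups whose points are far apart, chosen so that every
large set contains a group. The following lemma, proved in
Appendix~\ref{app:groups}, provides them.

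\begin{lemma}[Random Groups]
  \label{lem:groups}
  Let $U$ be a finite set with a symmetric and reflexive relation ``close'',
  under which each point is close to at most $b$ points. Let $0<\mu\le\frac12$,
  and let $t$ be a positive integer with $tb\le|U|/3$. Then there is a family of
  at most $\lceil|U|\,e^{3\mu t}\rceil$ subsets of $U$, called groups, such that
  \begin{enumerate}[nosep,label=(\roman*)]
  \item each group consists of $t$ points, no two of which are close, and
  \item every $W\subseteq U$ with $|W|\ge(1-\mu)|U|$ contains a group.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
  There is a constant $h>0$ such that, for all large even $n$, some $3$-regular
  graph $G$ on $n$ vertices has at least $h|S|$ edges leaving every set $S$ with
  $|S|\le n/2$~\cite{Bol88}. Call two vertices close if their distance in $G$ is
  less than $\frac12\log_2n$. Each vertex is close to at most $b=3\sqrt n$
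  vertices, and $tb\le n/3$ for large $n$. Take the groups given by
  Lemma~\ref{lem:groups} with $\mu=\frac12$.

  A feasible solution leaves no component with at least $n/2$ vertices, since
  such a component would contain a group. Thus each component $C$ has at least
  $h|C|$ edges leaving it. Summing over components gives $\opt\ge hn/2$.

  Let $\ell=4/((t-1)\log_2n)$ and $d(u,v)=\min\{1,\ell\cdot\dist_G(u,v)\}$. Any
  two points of a group are at distance at least $1/(t-1)$ under $d$. Hence $d$
  is feasible, and $\lp\le\frac32n\ell$. We conclude that
  \[
    \frac{\opt}{\lp}\ge\frac{h}{12}\,(t-1)\log_2n. \qedhere
  \]
\end{proof}

\paragraph{The flow-cut gap.}
A tree in $G$ that connects a group has at least half the length of a minimum
spanning tree of the group under $\dist_G$. It therefore has at least $1/\ell$
edges. So a fractional packing of such trees into unit capacities has value at
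most $\frac32n\ell$, and the same lower bound holds for the ratio of the minimum
Steiner multicut to the maximum packing.

\paragraph{Tightness for small groups.}
In any feasible solution of~\eqref{eq:lp}, each group contains a pair at
distance at least $1/(t-1)$. The metric $(t-1)d$ is then a fractional multicut
for these $g$ pairs. Rounding it as in~\cite{GVY96} gives a Steiner multicut of
cost $O(t\log g)\cdot\lp$.

\section{A Matching Lower Bound for the Semidefinite Program}
\label{sec:sdp}

We now prove Theorem~\ref{thm:sdp}. We first describe the instance and its
fractional solution, and then bound the cost of integral solutions.

\subsection{The Instance}

Let $J$ be a large integer and $D=160J$. The graph is the grid
$\{1,\dots,4^J\}^D$ with unit costs, so $n=2^{320J^2}$. For $0\le j\le J$,
partition the grid in the natural way into \emph{boxes of level $j$}, which are
cubes of side $4^j$. A box of level $j\ge1$ is the union of $4^D$
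\emph{children} of level $j-1$. Define
\[
  \mu=2^{-6J},\qquad \mu_j=4^j\mu\le2^{-4J},\qquad t_j=J^2/\mu_j\le J^2\,2^{6J}.
\]

Consider a box $B$ of level $j\ge1$. Call two of its points close if their
$\ell_1$ distance is less than $4^jD/8$. For a fixed $y\in B$ and a uniform
$x\in B$, the variables $|x_i-y_i|$ are independent, lie in $[0,4^j]$, and have
mean at least $4^j/4$. By Hoeffding's inequality, each point is close to at most
$b=e^{-D/32}|B|=e^{-5J}|B|$ points. As $2^6<e^5$, we have $t_jb\le|B|/3$ for
large $J$. For every such box $B$, we add the groups given by
Lemma~\ref{lem:groups} with parameters $\mu_j$ and $t_j$.

There are at most $2Jn\,e^{3J^2}\le n^2$ groups in total, and each has size
$2^{O(J)}=2^{O(\sqrt{\log n})}$.

\paragraph{The fractional solution.}
Let $d(x,y)=\ell\,\|x-y\|_1$, where $\ell=16\mu/(J^2D)$. This is a sum of fewer
than $D4^J$ axis-parallel cut metrics, each with weight $\ell$, and
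$D4^J\ell\le1$. Giving the remaining weight to the empty cut shows that $d$ is a
convex combination of cut metrics. In particular, $d\le1$ and $d$ is of negative
type. A group $X$ of level $j$ has
\[
  \mst_d(X)\ge(t_j-1)\cdot\ell\cdot\frac{4^jD}{8}
  \ge\frac{t_j\,\ell\,4^jD}{16}=1.
\]
The grid has at most $nD$ edges, and so
\begin{equation}
  \label{eq:sdpvalue}
  \sdp\le\frac{16\,\mu n}{J^2}.
\end{equation}

\subsection{The Cost of One Scale}

Fix a feasible integral solution. Call an edge \emph{cut} if its endpoints lie
in different components. For a box $B$, let $\cut(B)$ be the number of cut edges
with both endpoints in $B$. Choose a component having the largest intersection
with $B$, and let $\alpha(B)$ be the fraction of $B$ that lies outside it. No
component contains a group, so Lemma~\ref{lem:groups}(ii) gives
\begin{equation}
  \label{eq:minority}
  \alpha(B)>\mu_j\qquad\text{for every box $B$ of level } j\ge1.
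\end{equation}

We use the following form of the edge-isoperimetric inequality of Bollob\'as and
Leader~\cite{BL91}; a short proof is in Appendix~\ref{app:iso}. Here
$\partial_BW$ is the set of edges between $W$ and $B\setminus W$.

\begin{lemma}[Isoperimetry]
  \label{lem:iso}
  If $B$ is a box of side $s$ and $\emptyset\ne W\subseteq B$, then
  $|\partial_BW|\ge\frac es\,|W|\ln\frac{|B|}{|W|}$.
\end{lemma}

Every component other than the chosen one occupies at most a
$\min\{\alpha(B),\frac12\}$ fraction of $B$. Apply Lemma~\ref{lem:iso} to each
of them. Every cut edge is counted at most twice, so for $\alpha(B)>0$ we get
\begin{equation}
  \label{eq:onescale}
  \frac{\cut(B)}{|B|}\ge\frac{e}{2s}\,\alpha(B)\,
  \ln\frac{1}{\min\{\alpha(B),1/2\}}\,.
\end{equation}
Set $z=2^{-2J}$. In particular,
\begin{equation}
  \label{eq:small}
  \frac{\cut(B)}{|B|}\ge\frac{J\,\alpha(B)}{s}
  \qquad\text{whenever }\alpha(B)\le z.
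\end{equation}

\subsection{Adding Up the Scales}

By~\eqref{eq:minority} and~\eqref{eq:onescale}, each level on its own forces
$\Omega(J\mu)$ cut edges per vertex. The next lemma shows that these
contributions add. Its second term is there to make the induction work.

\begin{lemma}[Additivity]
  \label{lem:add}
  Let $c=1/650$. Every box $B$ of level $j$ with $\alpha(B)\le z$ satisfies
  \[
    \frac{\cut(B)}{|B|}\ge cJ\Big(j\mu+\frac{\alpha(B)}{4^j}\Big).
  \]
\end{lemma}

\begin{proof}
  We use induction on $j$. For $j=0$ both sides vanish, so let $j\ge1$ and write
  $\alpha=\alpha(B)$. If $\alpha\ge J\mu_j$, then $j\mu\le\alpha/4^j$, and the
  claim follows from~\eqref{eq:small}. So assume $\alpha<J\mu_j$.

  Let $C$ be the component chosen for $B$, and let $W=B\setminus C$. Let
  $s=4^{j-1}$ be the side of the children of $B$. Call a child $B'$ \emph{dense}
  if $|W\cap B'|>z|B'|$, and \emph{sparse} otherwise. In a sparse child, $C$
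  holds more than half of the vertices, and so
  $\alpha(B')=|W\cap B'|/|B'|\le z$.

  Let $A$ be the union of the dense children and of all children joined to a
  dense child by an edge. At most an $\alpha/z$ fraction of the children are
  dense, and each child has at most $2D$ neighbors. For large $J$ this gives
  \begin{equation}
    \label{eq:volume}
    \frac{|A|}{|B|}\le(2D+1)\,\frac{\alpha}{z}\le(2D+1)\,J\,2^{-2J}\le\frac1J.
  \end{equation}

  Let $F$ be the number of cut edges with both endpoints in $A$. We claim that
  \begin{equation}
    \label{eq:local}
    F\ge cJ\,|W\cap A|/s.
  \end{equation}
  Split $W\cap A$ into the part $W_1$ in dense children and the part $W_2$ in
  sparse children. Applying~\eqref{eq:small} to the sparse children in $A$ gives
  \begin{equation}
    \label{eq:wtwo}
    J|W_2|/s\le F.
  \end{equation}
  Since $|W_1|\le z|B|$ and $B$ has side $4s$, Lemma~\ref{lem:iso} gives
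  $|\partial_BW_1|\ge J|W_1|/(2s)$.

  Every edge of $\partial_BW_1$ has both endpoints in $A$. It is either a cut
  edge or an edge from $W_1$ to $W_2$. An edge from $W_1$ to $W_2$ in direction
  $i$ enters a sparse child in $A$, at one end of a line of that child in
  direction $i$. This line meets $W$, and it is entered by at most two such
  edges. A line that meets $W$ either lies inside $W$ or contains a cut edge.
  Over all sparse children in $A$ and all directions, there are at most
  $D|W_2|/s$ lines of the first kind and at most $F$ of the second.
  By~\eqref{eq:wtwo} we have $D|W_2|/s\le160F$. Therefore
  \[
    \frac{J|W_1|}{2s}\le|\partial_BW_1|\le F+2\,(160F+F)=323F.
  \]
  Together with~\eqref{eq:wtwo}, this gives $J|W\cap A|/s\le647F$, which
  proves~\eqref{eq:local}.

  The children outside $A$ are sparse, so the induction hypothesis applies to
  them. None of their edges is counted in $F$. Adding their bounds
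  to~\eqref{eq:local} and using~\eqref{eq:volume}, we obtain
  \[
    \frac{\cut(B)}{|B|}
    \ge cJ\Big(\big(1-\tfrac1J\big)(j-1)\mu+\frac{\alpha}{s}\Big)
    \ge cJ\Big((j-2)\mu+\frac{4\alpha}{4^j}\Big)
    \ge cJ\Big(j\mu+\frac{\alpha}{4^j}\Big).
  \]
  The last step uses $\alpha/4^j>\mu$, which is~\eqref{eq:minority}.
\end{proof}

To finish, let $B$ be the entire grid. If $\alpha(B)\le z$, then
Lemma~\ref{lem:add} gives $\cut(B)\ge cJ^2\mu n$. If $\alpha(B)>z$,
then~\eqref{eq:onescale} gives $\cut(B)\ge\frac12\,2^{-4J}n\ge cJ^2\mu n$. In
both cases, comparing with~\eqref{eq:sdpvalue} yields
\[
  \frac{\opt}{\sdp}\ge\frac{cJ^4}{16}=\Omega(\log^2n).
\]
This proves Theorem~\ref{thm:sdp}.

\appendix

\section{Proofs from Section~\ref{sec:lp}}
\label{app:groups}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
  Build a random group one point at a time. Each point is chosen uniformly among
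  the points that are not close to any earlier one. At every step there are at
  least $|U|-tb\ge\frac23|U|$ choices, so the group satisfies~(i).

  Fix $W$ as in (ii). Whatever the earlier choices were, the next point falls
  outside $W$ with probability at most $\frac32\mu\le\frac34$. Since
  $1-x\ge e^{-2x}$ on $[0,\frac34]$, the group lies inside $W$ with probability
  at least $e^{-3\mu t}$. Draw $\lceil|U|\,e^{3\mu t}\rceil$ groups
  independently. The probability that $W$ contains none of them is at most
  $e^{-|U|}$. There are at most $2^{|U|}$ sets $W$, so (ii) holds with positive
  probability.
\end{proof}

\section{Proofs from Section~\ref{sec:sdp}}
\label{app:iso}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
  Let $x$ be uniform on $W$, and let $x_{-i}$ denote all of its coordinates
  except the $i$th. The chain rule for entropy gives
  $\ln|W|=\mathsf H(x)\ge\sum_i\mathsf H(x_i\mid x_{-i})$. For an axis-parallel
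  line $L$ of $B$, let $a_L=|W\cap L|$. Then
  \[
    |W|\ln\frac{|B|}{|W|}
    \le|W|\sum_{i=1}^D\big(\ln s-\mathsf H(x_i\mid x_{-i})\big)
    =\sum_{L:\,a_L>0}a_L\ln\frac{s}{a_L}.
  \]
  A line with $a_L=s$ contributes nothing. Every other line in the sum
  contributes at most $s/e$, and it contains an edge of $\partial_BW$. Distinct
  lines share no edge, so the sum is at most $(s/e)\,|\partial_BW|$.
\end{proof}

{\small
\begin{thebibliography}{ACMM05}

\bibitem[ACMM05]{ACMM05}
A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev.
$O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion,
and directed cut problems. In \emph{STOC}, 2005.

\bibitem[AKPW95]{AKPW95}
N.~Alon, R.~M. Karp, D.~Peleg, and D.~West.
A graph-theoretic game and its application to the $k$-server problem.
\emph{SIAM J. Comput.}, 24, 1995.

\bibitem[ALN08]{ALN08}
S.~Arora, J.~R. Lee, and A.~Naor.
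Euclidean distortion and the sparsest cut.
\emph{J. Amer. Math. Soc.}, 21, 2008.

\bibitem[ARV09]{ARV09}
S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning.
\emph{J. ACM}, 56, 2009.

\bibitem[BL91]{BL91}
B.~Bollob\'as and I.~Leader.
Edge-isoperimetric inequalities in the grid.
\emph{Combinatorica}, 11, 1991.

\bibitem[BNS18]{BNS18}
N.~Buchbinder, J.~Naor, and R.~Schwartz.
Simplex partitioning via exponential clocks and the multiway-cut problem.
\emph{SIAM J. Comput.}, 47, 2018.

\bibitem[Bol88]{Bol88}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9, 1988.

\bibitem[CMM06]{CMM06}
E.~Chlamt\'a\v{c}, K.~Makarychev, and Y.~Makarychev.
How to play unique games using embeddings. In \emph{FOCS}, 2006.

\bibitem[CNR25]{CNR25}
A.~Chang, A.~Naor, and K.~Ren.
Random zero sets with local growth guarantees.
Extended abstract: Optimal rounding for sparsest cut, in \emph{STOC}, 2025.

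\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. System Sci.}, 69, 2004.

\bibitem[GNR10]{GNR10}
A.~Gupta, V.~Nagarajan, and R.~Ravi.
An improved approximation algorithm for requirement cut.
\emph{Oper. Res. Lett.}, 38, 2010.

\bibitem[GPSY23]{GPSY23}
A.~Gupta, M.~R. Pittu, O.~Svensson, and R.~Yuan.
The price of explainability for clustering. In \emph{FOCS}, 2023.

\bibitem[GVY96]{GVY96}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Approximate max-flow min-(multi)cut theorems and their applications.
\emph{SIAM J. Comput.}, 25, 1996.

\bibitem[KLMN05]{KLMN05}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor.
Measured descent: a new embedding method for finite metrics.
\emph{Geom. Funct. Anal.}, 15, 2005.

\bibitem[KPRT97]{KPRT97}
P.~N. Klein, S.~A. Plotkin, S.~Rao, and \'E.~Tardos.
Approximation algorithms for Steiner and directed multicuts.
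\emph{J. Algorithms}, 22, 1997.

\bibitem[LR99]{LR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing
approximation algorithms. \emph{J. ACM}, 46, 1999.

\bibitem[NR10]{NR10}
V.~Nagarajan and R.~Ravi.
Approximation algorithms for requirement cut on graphs.
\emph{Algorithmica}, 56, 2010. Preliminary version in \emph{APPROX}, 2005.

\end{thebibliography}
}

\end{document}
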